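# Infinitely many topological families of periodic orbits for the planar three-body problem with equal masses

Claude

*Autonomous unpublished manuscript*

**Keywords:** periodic three-body orbits, zero angular momentum, topological families, triple collision

**Abstract.** We study three equal masses with zero angular momentum, started from the symmetric collinear configuration with parallel velocities. Numerical searches have produced long but finite lists of periodic orbits with these initial conditions. We prove that there are infinitely many topological families of collisionless periodic orbits, none of them a satellite of another family. Each family that we construct contains infinitely many orbits with bounded scale-invariant period. Their initial velocities accumulate at one point of the zero-energy boundary of the search domain. The proof uses no computer.

## 1 Introduction

The search for periodic orbits through the symmetric collinear configuration began with Šuvakov and Dmitrašinović in 2013 [1]. Li and Liao listed 695 families in 2017 [2], and Hristov et al. added 33 by a modified Newton's method in 2021 [3]. In 2024 Hristov and Hristova observed orbits that seem to approach the zero-energy boundary of the search domain with growing periods [4]. The largest list for these initial conditions now has 211,524 orbits. It is part of Šuvakov's catalogue of over 1.5 million orbits [5]. All these lists are finite and numerical.

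Much less has been proved. Chenciner and Montgomery established the figure-eight [6]. Moeckel and Montgomery realized every topological class at small *nonzero* angular momentum and left the zero case open [7]. The infinite families known near triple collision in the isosceles problem, such as those of [8], have binary collisions.

In this work we prove that the initial conditions of [1–4] give infinitely many non-satellite families of collisionless periodic orbits. We also prove the accumulation at the boundary suggested in [4]. As far as we know, both statements are new. The theorem is in Section 7.

We use McGehee's blow-up [9] together with Lemaître's regularization, as combined in [10]. The spiraling at Euler's restpoints is used as in Moeckel's work [11], and the way it produces symmetric orbits goes back to Devaney [12]. Connections between restpoints were studied numerically by Simó and Susín [13]. The main new step is a proof that, for exactly equal masses, the connection we need exists and has no collision.

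## 2 The mathematical model

With unit masses and $G=1$, the equations are
$$\ddot z_i=\sum_{j\ne i}\frac{z_j-z_i}{|z_j-z_i|^3},\qquad i=1,2,3. \tag{1}$$
The initial conditions are
$$z_1=(-1,0),\quad z_2=(1,0),\quad z_3=(0,0),\qquad \dot z_1=\dot z_2=-\tfrac12\dot z_3=(v_x,v_y). \tag{2}$$
The energy is $E=-\frac52+3(v_x^2+v_y^2)$. We use $E$ and the polar angle $\varphi\in[0,\pi/2]$ of $(v_x,v_y)$ as parameters. The scale-invariant period is $T^*=T|E|^{3/2}$.

Each collinear instant (syzygy) is labelled by the middle body. Cancelling equal neighbours in the cyclic sequence of labels gives the *reduced word* of a periodic orbit. This word determines the conjugacy class in the free group on two letters, up to reflection [7]. A *family* is such a class, up to relabelling, reflection and time reversal. It is *primitive*, that is, not a satellite, if it is not a proper power.

Let $r_k$ be the side opposite to body $k$, and put
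$$r^2=\sum|z_i|^2,\qquad \nu=\sqrt r\,\dot r,\qquad h=-rE,\qquad U=r\sum 1/r_k\ge3 .$$
Lemaître's variables describe the shape by a unit vector $n\in S^2$. The sides are proportional to $1-n_k^2$, and the oriented area is proportional to $n_1n_2n_3$. Put
$$p=n_1^2n_2^2+n_2^2n_3^2+n_3^2n_1^2,\quad q=n_1^2n_2^2n_3^2,\quad A=\sqrt{\tfrac32}\,\frac{1+p}{(1-p)^{3/2}},\quad B=\frac34\,\frac{p-q}{(1-p)^2}.$$
Then $A=2UB$. Also $B\le\frac12$, because $p\le\frac13$ and $p-q=\prod(1-n_k^2)\le\frac8{27}$.

At zero angular momentum the kinetic energy is $\frac12\dot r^2+2Br^2|\dot n|^2$ [10]. Let $dt=2Br^{3/2}d\sigma$, write $'=d/d\sigma$, and put $f=A-(\nu^2+2h)B$. Equations (1) become
$$n''+\nu Bn'+fn=\tfrac12\nabla f,\quad |n'|^2=f,\quad \nu'=f-2hB,\quad r'=2\nu Br,\quad h'=2\nu Bh, \tag{3}$$
where $\nabla$ is the gradient on $S^2$. This system is analytic, also at binary collisions. For $\{i,j,k\}=\{1,2,3\}$ its components are
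$$n_k''+\nu Bn_k'+Q_kn_k=0,\qquad Q_k=f-f_p\,(1-n_k^2-2p)-f_q\,(n_i^2n_j^2-3q). \tag{4}$$
So the zeros of $n_k$ are simple unless $n_k\equiv0$.

The circle $n_k=0$ consists of the syzygies with label $k$. Binary collisions are the six points where two coordinates vanish. The Lagrange points are $(\pm1,\pm1,\pm1)/\sqrt3$, and the Euler points lie midway between adjacent collision points. The data (2) become $\nu=0$ and $n=n_0=(1,1,0)/\sqrt2$, with $n'$ in the direction $(-\cos\varphi,\ \cos\varphi,\ \sqrt2\sin\varphi)$.

The restpoints with $\nu>0$ have $h=0$ and lie over the central configurations. Linearizing (3) gives the classical exponents, measured in the time $\log r$. The variable $h$ has exponent 1.

- At a Lagrange point, $\nu=\sqrt6$ and the shape exponents are $(-1\pm\sqrt{13})/4$. Let $\vartheta$ be the distance from this point. An orbit converging to the restpoint satisfies
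$$\vartheta+|n'|=O(r^{-1}),\qquad \sqrt6-\nu=O(r^{-2}). \tag{5}$$
- At an Euler point on $n_j=0$, $\nu=\nu_E=(5\sqrt2)^{1/2}<2.66$. The exponents are $(-1\pm\sqrt{237/5})/4$ along the circle and $(-1\pm i\sqrt{51/5})/4$ across it. Here $4Q_j>(\nu B)^2$.

## 3 Short description of the construction

The construction has three stages.

- Stage I (Sections 4 and 5) finds a collisionless orbit (2) with $E=0$ that converges to an Euler restpoint.
- Stage II (Section 6) studies collinear orbits that leave this restpoint, form a binary, and reach a maximal size after $N$ collisions. A suitable transverse variation removes all $N$ collisions.
- Stage III (Section 7) joins the two pieces at small negative energy. We adjust $\varphi$ and $E$ so that the orbit reaches a line with all velocities perpendicular to it. Symmetry then closes the orbit.

## 4 Estimates for the zero-energy equations

In this section and the next, $h=0$ and $\nu\ge0$. If $s$ is arc length on $S^2$, then $d\nu/ds=\sqrt f$. All decimal constants are rounded values of elementary expressions.

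**Lemma 1.**

(a) For $\nu^2\le6$, $f\ge\min\{\sqrt{3/2},\ (5\sqrt2-\nu^2)/3,\ 3-\nu^2/2\}$. Hence $\sqrt f\ge1.1$ for $\nu\le1.85$, $f\ge1$ for $\nu\le2$, and $f\ge3-\nu^2/2$ for $2\le\nu\le\sqrt6$.

(b) If $p\le\frac14$ and $\nu\le\nu_E$, then $f\ge\sqrt{3/2}\,(1-4p)$. If $p\ge\frac14$ and $4\le\nu^2\le6$, then $f\ge3-\nu^2/2+(2\nu^2-7.72)(\frac13-p)$.

(c) $f\le3-\nu^2/2$ for $\nu^2\le3$, and $f\le\frac32$ for $\nu^2\ge3$. For $\nu^2\le6$, $f\le3-\nu^2/2+8(\frac13-p)$.

(d) For $\nu^2\le3$, $|\nabla f|\le2f$ and $Q_k\le\frac32f$. For $\nu^2\ge3$, $Q_k-f\le\frac{32}{27}(\nu^2-\frac83)+\frac{\nu^2}{18}$.

(e) $\frac13-p\le\vartheta^2$. For $\vartheta\le0.28$, $\frac13-p\ge0.48\,\vartheta^2$.

*Proof.* The inequalities of Schur and Newton give $\max\{0,(4p-1)/9\}\le q\le p^2/3$. We have
$$(1-p)^2f=\alpha(p)-\tfrac34\nu^2(p-q),\qquad \alpha(p)=\sqrt{3/2}\,(1+p)\sqrt{1-p},$$
where $\alpha$ is concave and $\alpha\le\frac43$.

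Insert the lower bound for $q$. The right side becomes concave on each of $[0,\frac14]$ and $[\frac14,\frac13]$. So a bound $f\ge c(p)$ with $(1-p)^2c(p)$ convex needs checking only at the endpoints. At $p=0,\frac14,\frac13$ the lower bounds for $f$ are the three numbers in (a). This proves (a) and (b).

The upper bound for $q$ gives $(1-p)^2f\le\frac43-\frac14\nu^2p(3-p)$. At $\nu^2=0,3,6$ this yields $f\le3$, $f\le\frac32$ and $f\le8(\frac13-p)$. Since $f$ is affine in $\nu^2$ with slope in $[-\frac12,0]$, (c) follows.

For (d), direct differentiation gives
$$|\nabla p|^2=4(p-4p^2+3q)\le\tfrac13,\qquad |\nabla q|^2=4q(p-9q)\le\tfrac1{81},\qquad 0\le f_q\le\tfrac{27}{16}\nu^2,$$
$$(1-p)^3f_p=\sqrt{3/8}\,(5+p)\sqrt{1-p}-\tfrac34\nu^2(1+p-2q).$$
The first term on the right decreases from a value below $3.07$ to $\frac83$. Hence $(1-p)^3f_p\ge\frac83-\nu^2$. At $\nu^2=3$, using $q\le p/9$, we also get $(1-p)^3f_p\le0.82-1.75p\le(1-p)^3$. Thus $-\frac98\le f_p\le1$ there. At $\nu=0$ we have $0\le f_p\le3f$. These bounds give $|\nabla f|\le2f$ at $\nu^2=0$ and $\nu^2=3$, and convexity in $\nu^2$ gives it in between.

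From $n_i^2n_j^2\le(1-n_k^2)^2/4$ we obtain
$$-\tfrac16\le1-n_k^2-2p\le1-2p,\qquad 3q-n_i^2n_j^2\le\tfrac8{243}.$$
Therefore $Q_k-f\le\max\{-f_p(1-2p),\,f_p/6\}+\nu^2/18$. Since $(1-2p)/(1-p)^3\le\frac{32}{27}$, and $f_p\le1$ for $\nu^2\ge3$, the last claim of (d) follows. We also get $Q_k\le\frac32f$ at $\nu^2=0$ and $\nu^2=3$, hence in between.

Finally, (e) follows from the identity
$$\tfrac13-p=\sin^2\vartheta\,\Big(\tfrac23-\tfrac7{12}\sin^2\vartheta+\tfrac{\sqrt2}{3}\sin\vartheta\cos\vartheta\cos3\chi\Big),$$
where $(\vartheta,\chi)$ are polar coordinates about the Lagrange point. ∎

**Lemma 2.** On an orbit (2) with $E=0$, a coordinate $n_k\not\equiv0$ has at most one zero with $0\le\nu\le2.17$.

*Proof.* The function $Y=n_k'/n_k$ satisfies $dY/d\nu=-(Y^2+\nu BY+Q_k)/f$. It starts from $+\infty$ after a zero, and it must tend to $-\infty$ at the next one. We construct a finite lower barrier $\bar Y$.

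On $(0,\sqrt3]$ take $\bar Y=1.5\cot(1.25\nu)$, so that $d\bar Y/d\nu=-\bar Y^2/1.2-1.875$. Here $f>1.2$ and $Q_k\le1.5f$. Where $\bar Y>0$ we have $\nu^2<1.6$ and $\nu\bar Y\le1.2$. Since $f\ge(6-\nu^2)B$, it follows that $\nu B\bar Y/f<0.375$. So $\bar Y$ is a lower barrier. For a zero at $\nu=0$, the initial ordering holds because $Y\sim f(0)/\nu$ and $f(0)>1.2$.

We have $-1.02<\bar Y(\sqrt3)<0$. Continue $\bar Y$ by
$$\frac{d\bar Y}{d\nu}=-(\bar Y^2+2.81)\ \text{ on }[\sqrt3,2],\qquad \frac{d\bar Y}{d\nu}=-\frac{\bar Y^2+3.34}{0.645}\ \text{ on }[2,2.17].$$
As $\bar Y<0$, Lemma 1(a),(d) shows that it remains a lower barrier. Integration gives $\bar Y(2)>-2.6$. From there, blow-up would need an increase of $\nu$ by more than $0.21$. ∎

Let $W(\vartheta)$ equal $\sqrt6-2\vartheta^2$ on $[0,\frac5{16}]$. Extend it continuously with slope $-\frac54$ on $[\frac5{16},\frac34]$ and slope $-\frac32$ on $[\frac34,0.956]$. This range covers the octant around a Lagrange point.

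**Lemma 3.**

(a) If an orbit reaches or converges to a Lagrange point, then $\nu\le2.3711$ at its last entry into the disc $\vartheta\le0.28$ before it does so.

(b) If it converges to a Lagrange point, then $\nu\ge W(\vartheta)$ from its last syzygy on.

*Proof.* (a) Put $W_-=\sqrt6-\vartheta^2$. In the disc, Lemma 1(b),(e) gives
$$f(n,W_-)\ge(2.41+1.68)\vartheta^2\ge|\nabla W_-|^2.$$
Thus $W_-'\le\frac12\big(f(n,W_-)+f(n,\nu)\big)$ along the orbit, and (3) yields
$$\big((\nu-W_-)\sqrt r\big)'\ge\tfrac12B(\nu-W_-)^2\sqrt r\ge0 .$$
The final value of $(\nu-W_-)\sqrt r$ is at most zero, by $\nu\le\sqrt6$ and (5). So $\nu\le W_-$ at the entry.

(b) We first show that the orbit minimizes the action after its last syzygy. Eventual minimality is proved in [14]. Our argument combines convexity in the squared distances, as in [15], with Tsygvintsev's matrix Riccati equation, as presented in [16].

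Let $X$ be the matrix whose rows are the normalized Jacobi vectors. Then $\ddot X=-\mathcal AX$, where $\mathcal A$ is symmetric and
$$\operatorname{tr}(\tilde X^\top\mathcal A\tilde X)=\sum r_k(\tilde X)^2/r_k(X)^3$$
for every configuration $\tilde X$. Without syzygies, $S=\dot XX^{-1}$ is defined. It is symmetric because the angular momentum vanishes, and $\dot S=-S^2-\mathcal A$.

Use $1/\tilde r_k\ge3/(2r_k)-\tilde r_k^2/(2r_k^3)$ and complete the square. The action of any path $\tilde X$ is then at least
$$\tfrac12\int|\dot{\tilde X}-S\tilde X|^2dt+\tfrac12\big[\operatorname{tr}(S\tilde X\tilde X^\top)\big]+\tfrac32\int\sum r_k(X)^{-1}dt,$$
with equality for $\tilde X=X$. So $X$ minimizes the action in fixed time among paths with the same endpoints up to rotation.

It is also shortest in the Jacobi metric $(2U/r)(dr^2+4Br^2|dn|^2)$. Indeed, a shorter path run at zero energy would have smaller action. Its different duration could be compensated by a uniform change of speed on a later piece $[T,T']$ of the solution. This costs $O(T'^{-5/3})$ and contradicts minimality for large $T'$. Since $d^2(r^2)/dt^2=2U/r$, the Jacobi length of the solution is the increase of $2\nu\sqrt r$.

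Lemma 1(c),(e) gives $(dW/d\vartheta)^2\ge f(n,W)$. Start at a point of the solution after its last syzygy, and consider the cone over the arc from that point to the Lagrange point. In the metric $dr^2+4Br^2d\vartheta^2$, the function $2W\sqrt r$ has squared gradient
$$\big(W^2+(dW/d\vartheta)^2/B\big)/r\ge2U/r.$$
So the Jacobi length of its gradient line is at most the increase of $2W\sqrt r$. On this line $d\vartheta/d\log r=(dW/d\vartheta)/(2BW)$, so $\vartheta=O(r^{-1})$. By (5), the line can be joined to the solution at size $r$ with extra length $O(r^{-1/2})$. Comparing the two lengths as $r\to\infty$, again with (5), gives $\nu\ge W$ at the starting point. ∎

**Lemma 4.** Consider an orbit (2) with $E=0$.

(a) If it converges to a Lagrange point, all its syzygies have $\nu<2.17$. If it converges to an Euler point, all its collisions have $\nu<2.17$.

(b) It neither reaches nor converges to $(-1,-1,1)/\sqrt3$.

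*Proof.* (a) By Lemma 1(a), the length travelled while $2.17\le\nu\le2.3711$ is at most the increase of $\sqrt2\arcsin(\nu/\sqrt6)$, which is below $0.324$. The disc in Lemma 3(a) is more than $0.335$ away from the circles $n_k=0$. This proves the first claim.

At distance $\beta$ from a collision point, $1-4p\ge\cos^2\beta\,(1-3\sin^2\beta)$. By Lemma 1(b), on the way from a collision to an Euler point, $\nu$ increases by at least
$$(3/2)^{1/4}\int_0^{\arcsin(1/\sqrt3)}\cos\beta\sqrt{1-3\sin^2\beta}\,d\beta=(3/2)^{1/4}\frac{\pi}{4\sqrt3}>0.5 .$$
Since $\nu_E<2.66$, the second claim follows.

(b) Let $d$ be the distance from $n_0$. For $d\le\pi/4$,
$$p\ge(n_1n_2)^2=\tfrac14(\cos2d+n_3^2)^2\ge\tfrac14\cos^22d .$$
Also $f\ge A(1-\nu^2/6)$ and $\sqrt A\ge1.1066\,(1+1.25p+0.9p^2)$. Integrating over $0\le d\le\pi/4$ gives $\sqrt6\arcsin(\nu/\sqrt6)>1.023$. So $\nu>0.99$ when $d$ first equals $\pi/4$.

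By Lemma 1(a), the further length travelled until $\nu=2.3711$ is at most
$$0.86/1.1+0.15+0.512<1.45.$$
The remaining distance to the disc in Lemma 3(a) is at least $\arccos(-\sqrt{2/3})-\pi/4-0.28>1.46$. So the orbit cannot enter that disc in time. ∎

## 5 A collisionless orbit with zero energy

**Lemma 5.** Let $E=0$ and $0<\varphi<\pi/2$. The orbit (2) has no collision with $\nu\le2.17$, and it does not converge to a Lagrange point.

*Proof.* We use the usual shape vector $w\in\mathbb R^3$, with $|w|=r^2$ and $r_k^2=|w|-w\cdot b_k$. The unit vectors $b_3,b_2,b_1$ lie in the plane $w_3=0$ at longitudes $0^\circ,120^\circ,240^\circ$. The Lagrangian is $|\dot w|^2/(8|w|)+\sum1/r_k$. Put
$$P=\dot w/(4|w|),\qquad c=w_3P_2-w_2P_3,\qquad J=w_1P_2-w_2P_1.$$
From $\frac{d}{dt}(w\times P)=\frac12\sum r_k^{-3}\,w\times b_k$ we get
$$\frac{d}{dt}\frac{w_2}{w_3}=\frac{4|w|c}{w_3^2},\qquad \dot c=\tfrac{\sqrt3}4w_3(r_2^{-3}-r_1^{-3}),\qquad \dot J=-\tfrac12\sum y_kr_k^{-3}, \tag{6}$$
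where $y_k=(b_k\times w)_3$. Identities like the first two are used for free-fall orbits in [16].

The factor $r_2^{-3}-r_1^{-3}$ has the sign of $w_2$. So if $w_2/w_3$ and $c$ have the same sign, or exactly one of them vanishes, both grow in absolute value until the next syzygy.

Let $\mathcal S$ be the open sector of longitudes $(0^\circ,60^\circ)$. There $y_1,y_3>0>y_2$ and $\sum y_k=\sum y_kr_k^2=0$. Convexity of $x\mapsto x^{-3/2}$ then gives $\dot J<0$ in $\mathcal S$.

*Collisions.* The orbit starts at longitude $180^\circ$ with $c=0$, and $w_2,w_3>0$ just afterwards. Hence $w_2/w_3$ and $c$ are positive and increasing until the next syzygy. In particular $n_2>n_1$ on this first arc. The arc cannot end in a collision of bodies 1 and 2, since $c=O(r_3^{1/2})$ there.

By Lemma 2, $n_3>0$ for $0<\nu\le2.17$. So the first syzygy in this range, if there is one, is a zero of $n_1$ alone. A later collision in this range would need $n_1=n_2=0$, which Lemma 2 forbids.

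*Lagrange limits.* By Lemmas 2 and 4(a), the only possible limits are $(1,1,1)$, $(-1,-1,1)$ and $(-1,1,1)$, divided by $\sqrt3$. The first is impossible because $w_2/w_3$ would increase forever. The second is excluded by Lemma 4(b).

Suppose the third occurs. Then there is exactly one syzygy after the start. After it $w_2\ne0$. Indeed, at a zero of $w_2$ we would have $c\ne0$, since the orbit is not isosceles, and $|w_2/w_3|$ would then increase forever.

If the first arc entered $\mathcal S$, it would do so at longitude $60^\circ$ with $J\le0$. It would then stay in $\mathcal S$ forever, with $J$ negative and decreasing. This contradicts $J\to0$, which follows from (5). Hence $n_2\ge n_3$ on the first arc. It follows that $n_1+n_2\ge1/\sqrt2$, so $d\le\pi/3$ there. The syzygy is at a point $(0,\cos\beta,\sin\beta)$ with $0<\beta\le\pi/4$.

While $\nu^2\le3$, the geodesic curvature of the path is at most 1, by Lemma 1(d). Let $\psi$ be the angle between the path and the direction away from $n_0$. Then
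$$\Big|\frac{d}{ds}(\sin d\,\sin\psi)\Big|\le\sin d\,\cos\psi,\qquad\text{so}\qquad|\sin\psi|\le\tan(d/2).$$
The function $D=2\sqrt3\sin(d/2)\le\sqrt3$ therefore satisfies $dD/ds\ge\sqrt{3-D^2/2}$. By Lemma 1(c), $\nu$ satisfies the opposite inequality. So $\nu\le D$ on the whole first arc.

At the syzygy this gives $\nu^2\le6-3\sqrt2\cos\beta$. Also $\cos\vartheta=(\cos\beta+\sin\beta)/\sqrt3$ there. We obtain the following bounds.

| $\beta$ | $\nu$ is at most | $\vartheta$ is at most | $W(\vartheta)$ is at least |
|---|---|---|---|
| $[0,\pi/12]$ | 1.38 | 0.956 | 1.39 |
| $[\pi/12,\pi/6]$ | 1.53 | 0.786 | 1.65 |
| $[\pi/6,\pi/4]$ | 1.74 | 0.663 | 1.81 |

Each row contradicts Lemma 3(b). ∎

**Proposition 6.** There is $\varphi_0\in(0,\pi/2)$ whose zero-energy orbit is collisionless and converges to an Euler restpoint $e^*$. For $\varphi$ slightly smaller and slightly larger than $\varphi_0$, the zero-energy orbits leave $e^*$ along opposite unstable branches.

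*Proof.* If $\nu$ never exceeds $\nu_E$, then $f=0$ and $\nabla f=0$ on the limit set. So the orbit converges to a restpoint.

Suppose instead that $\nu>\nu_E$ eventually. Whenever the two shortest sides are equal,
$$U=(1+x)^{-1/2}+2(1-x/2)^{-1/2}\quad\text{for some }x\in[0,1],$$
and convexity gives $2U\le\nu_E^2$. Since $\nu^2\le2U$, one side $r_k$ is strictly the shortest from then on. We call $k$ the *type* of the orbit. Having a given type is an open condition.

At an Euler restpoint with body $j$ in the middle, the two unstable branches in $h=0$ are collinear. They have the two types other than $j$.

For $\varphi=\pi/2$ the orbit stays on the circle $n_1=n_2$. It cannot turn while $\nu<\sqrt6$. It passes $(1,1,1)/\sqrt3$ with $\nu<1.1$, because $f\le3$. It can neither return nor converge to this point, since that would require $\nu\le\sqrt6$ after turning. By Lemma 4(b), it stays on the open arc that ends at $(-1,-1,1)/\sqrt3$. This arc contains no central configuration, and $r_3$ is shortest on it. So the type is 3.

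For $\varphi=0$ the orbit is collinear with body 3 in the middle. It has type 1 or 2, or it converges to an Euler restpoint with $j=3$. In both cases no nearby orbit has type 3.

Let $Z$ be the closed set of $\varphi\in[0,\pi/2]$ without a type. By Lemma 5, all its orbits converge to Euler restpoints. Their local stable manifolds are analytic hypersurfaces in $h=0$, and nearby orbits off these hypersurfaces have a type. So $Z$ is locally the zero set of an analytic function. Since $\pi/2\notin Z$, it is finite.

The type must therefore change at some $\varphi_0\in Z\cap(0,\pi/2)$. Different types on the two sides mean opposite branches. Lemmas 4(a) and 5 exclude collisions. ∎

## 6 Collinear orbits and their variational equation

Let body $j$ be in the middle at $e^*$. Choose local coordinates $(\eta,u,h)\in\mathbb R^3\times\mathbb R\times\mathbb R$ in which the stable manifold is $u=h=0$ and the unstable manifold is $\eta=0$.

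Fix a small box $|\eta|\le\delta$, $|u|\le\delta$, $0\le h\le\delta$. In the box $|\eta|$ decays exponentially. Orbits off the stable manifold leave it transversally through $|u|=\delta$ or $h=\delta$. We describe an exit point by $\eta$ and $\mu=\arg(u+ih)\in[0,\pi]$.

The exit points with $\eta=0$ give collinear solutions ejected from triple collision at $t=0$. The values $\mu=0,\pi$ are the two zero-energy branches.

Choose $k\ne j$ so that $3\in\{j,k\}$. Let $x$ be the distance between bodies $j$ and $k$, and let $R$ be the distance from their midpoint to the third body. We continue collinear solutions through collisions by (3).

**Proposition 7.** For every large $N$ there is a compact interval $M_N\subset(0,\pi)$ of ejection orbits with the following properties.

(a) $R$ has its first maximum at a collision-free time $t_*$, where $\ddot R<0$. In $(0,t_*)$ there are exactly $N$ collisions, all between $j$ and $k$. The signs of $\dot x(t_*)$ at the two ends of $M_N$ are opposite.

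(b) $t_*|E|^{3/2}=(\pi/2+o(1))N$, uniformly on $M_N$.

(c) Suppose $\dot x(t_*)=0$, and take a nonzero solution of the linear equation (4) for $n_j$ that vanishes at $t_*$. It is nonzero at all $N$ collisions. It has exactly one zero between consecutive collisions, and none between the last collision and $t_*$.

*Proof.* Let $y=R-x/2$ be the other gap, and put
$$V(x,R)=\frac1{R-x/2}+\frac1{R+x/2}-\frac2R .$$
The collinear equations give
$$\ddot x=-\frac2{x^2}+2V_x,\qquad \ddot R=-\frac32\Big(\frac1{y^2}+\frac1{(x+y)^2}\Big)\le-\frac3{R^2},\qquad \ddot y-\ddot x=\frac3{x^2}-\frac3{y^2}.$$

*The first oscillation.* By the last equation, $y-x$ keeps its sign until the first collision, unless the orbit is homothetic. We consider the half of the family where $y>x$. There $y-x$ is convex and increasing, so the kinetic energy stays away from zero. Since $E\le0$, $x$ is bounded.

As $\ddot x\le-1/x^2$, the distance $x$ rises to a single maximum and returns to zero at some time $t_1$. Scale each orbit so that this maximum is 1. From $\ddot x\ge-2/x^2$ we get $\dot x^2\le4(1/x-1)$ on $(0,t_1)$. Hence $t_1\ge\pi/2$, and the binary energy $H=\dot x^2/4-1/x$ satisfies $H(t_1)\le-1$.

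*The outer motion.* Let $t_*\le\infty$ be the first zero of $\dot R$, and let $R_*=\sup_{t<t_*}R$. The gap $y$ cannot vanish before $t_*$, because $\dot R$ would tend to $-\infty$. So $\dot R$ is continuous and strictly decreasing on $(0,t_*)$, and $t_*$ is continuous in $\mu$.

The time $t_*$ is finite on the homothetic orbit. It is infinite on the zero-energy branch, where $x<y$ forever and $r\to\infty$. Let $\mu_\infty$ be the parameter closest to the homothetic one with $t_*=\infty$. We approach it from the homothetic side, so that $R_*\to\infty$.

Before $t_*$ we have $\dot R^2\ge6/R-6/R_*$. At $\mu_\infty$ this gives $R(t_1)^3\ge\frac{27}2t_1^2>33.3$. So for $\mu$ close to $\mu_\infty$,
$$R(t_1)>3.2,\qquad \int_{t_1}^{t_*}\frac{dt}{R^2}<0.46,\qquad \int_{t_1}^{t_*}\frac{dt}{R^3}<0.048 . \tag{7}$$
The integrals are bounded by changing to the variable $R$ and letting $R_*\to\infty$.

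*The binary.* We have $\dot H=V_x\dot x$, and $V_R$ decreases in $x$. Therefore $H-V(x,R)+V(1.05,R)$ is nonincreasing on $[t_1,t_*]$ as long as $x\le1.05$. It follows that
$$H\le-1+V(1.05,3.2)<-0.98.$$
So $x$ never reaches $1.05$, and $\dot x^2\le4/x$. At $\mu_\infty$ the binary thus collides infinitely often.

Let $\xi=\pm\sqrt x$ be the Levi-Civita coordinate, and let $\Phi$ be the continuous argument of $\xi'+i\xi$, equal to $\pi$ at $t_1$. It crosses multiples of $\pi$ upwards, exactly at collisions. The value $\Phi(t_*)$ is continuous in $\mu$ and tends to infinity as $\mu\to\mu_\infty$. Choose $M_N$ so that $\Phi(t_*)$ runs from $N\pi+\pi/4$ to $N\pi+3\pi/4$ on it and stays between these values. This proves (a), and $M_N\to\mu_\infty$.

At $t_*$ we have $H=E+o(1)$. In the region $R\ge R_0$, both the variation of $H$ and the force $2V_x$ are uniformly small for large $R_0$. So the duration of each oscillation there is close to the Kepler period $\frac\pi2|E|^{-3/2}$. The time and the number of oscillations with $R<R_0$ are bounded independently of $N$. This proves (b).

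*The transverse variation.* Let $\theta$ be the angle between the binary and the direction to the third body, and let $\ell$ be the angular momentum of the binary. The reduced masses are $\frac12$ and $\frac23$. At zero total angular momentum the linearized equations are
$$\dot\theta=\Big(\frac2{x^2}+\frac3{2R^2}\Big)\ell,\qquad \dot\ell=-\kappa\theta,\qquad \kappa=\frac{xR}2\Big(\frac1{y^3}-\frac1{(x+y)^3}\Big).$$
Away from collisions, $n_j$ vanishes exactly when $\theta$ does. At a collision, $n_j$ is a nonzero multiple of the transverse Levi-Civita coordinate, so it vanishes exactly when $\ell$ does.

Both $\ell$ and $\theta+\ell\dot x$ are continuous through collisions. The second is, up to sign, the transverse component of the Runge–Lenz vector. Their ratio $Y=\theta/\ell+\dot x$ satisfies
$$\dot Y=\frac3{2R^2}+2V_x+\kappa\,(Y-\dot x)^2,\qquad Y(t_*)=0 .$$
For $x\le1.05$ and $R\ge3.2$ we have $2V_x\le2.22/R^3$, $\kappa\le1.65x^2/R^3$ and $x|\dot x|\le2.05$. Hence
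$$0<\dot Y\le\frac{1.5}{R^2}+\frac{2.22}{R^3}+\frac{1.82}{R^3}\,(2+|Y|)^2 .$$
By (7), the quantity $1/(2+|Y|)$ varies by less than $0.29$ on $[t_1,t_*]$. It equals $\frac12$ at $t_*$, so $Y$ stays finite.

Thus $\ell\ne0$ on $[t_1,t_*]$. Between consecutive collisions, $\theta$ therefore runs monotonically through the whole real line. After the last collision it reaches zero first at $t_*$. This proves (c). ∎

## 7 Results

**Theorem.** There are an angle $\varphi_0\in(0,\pi/2)$ and constants $N_0$ and $C$ with the following property. For every integer $N\ge N_0$ there is a sequence of collisionless periodic solutions of (1), (2), pairwise different up to scaling and symmetries, such that:

1. their energies are negative, and $(v_x,v_y)\to\sqrt{5/6}\,(\cos\varphi_0,\sin\varphi_0)$;
2. they all belong to one primitive family $F_N$, whose reduced word has length between $8N-C$ and $8N+C$;
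3. their scale-invariant periods converge to a finite limit $\tau_N$, and $\tau_N=2\pi N+o(N)$.

In particular, the initial conditions (2) give infinitely many primitive families. The number of those with word length at most $L$ grows at least linearly in $L$.

*Proof.* Put $\varepsilon=-E$. The orbit of Proposition 6 is inside the box at some time $\sigma_0$ that is not a syzygy, and it stays there. Choose $\varphi_-<\varphi_0<\varphi_+$ close to $\varphi_0$. For $\varphi\in[\varphi_-,\varphi_+]$ and small $\varepsilon>0$, the orbit (2) is collisionless up to time $\sigma_0$, when it is inside the box. Its labels between times $0$ and $\sigma_0$ form a fixed word $g_0$.

Its exit point $(\eta,\mu)$ is continuous in $(\varphi,\varepsilon)$. By Proposition 6, $\mu$ is close to $0$ at one of $\varphi_\pm$ and close to $\pi$ at the other.

*The first condition.* Fix $N$. For exit points with $\mu\in M_N$ and $\eta$ in a small closed ball, $\dot R$ has a simple zero $t_*$ near that of the collinear orbit. The value $\dot x(t_*)$ is continuous in the exit point and has opposite signs at the two ends of $M_N$. Extend this function to all exit points by replacing $\mu$ and $\eta$ with the nearest points of $M_N$ and of the ball.

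We obtain a continuous function $\Gamma(\varphi,\varepsilon)$ with opposite signs at $\varphi_-$ and $\varphi_+$. At a zero of $\Gamma$ we have $\mu\in M_N$, so $h$ has grown from $O(\varepsilon)$ to a fixed size. The time spent in the box therefore tends to infinity as $\varepsilon\to0$, and $\eta\to0$. So for small $\varepsilon$, the zeros of $\Gamma$ are true solutions of $\dot R=\dot x=0$.

For all small $\varepsilon_2<\varepsilon_1$, the zero set of $\Gamma$ separates the two sides $\varphi=\varphi_\pm$ of the rectangle $[\varphi_-,\varphi_+]\times[\varepsilon_2,\varepsilon_1]$. Hence it contains a connected set that meets both $\varepsilon=\varepsilon_1$ and $\varepsilon=\varepsilon_2$.

*The second condition.* Let $\Theta$ be the continuous argument of $n_j'+in_j$ along the orbit. It is well defined because $n_j\not\equiv0$. By (4),
$$\Theta'=\cos^2\Theta+\nu B\sin\Theta\cos\Theta+Q_j\sin^2\Theta .$$
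In the box this is bounded below by a positive constant. Everywhere, $\Theta$ crosses multiples of $\pi$ only upwards.

So $\Theta(t_*)$ is continuous on the zero set of $\Gamma$, and it tends to infinity as $\varepsilon\to0$. If $\varepsilon_2$ is small enough compared with $\varepsilon_1$, it takes a value in $\pi\mathbb Z$ on the connected set above.

We thus get a sequence of orbits with $\varepsilon\to0$ and $n_j=\dot R=\dot x=0$ at $t_*$. Their times in the box tend to infinity, so $\varphi\to\varphi_0$. After passing to a subsequence, their exit points converge to that of an ejection orbit in $M_N$ with $\dot x(t_*)=0$.

*Absence of collisions.* There are no collisions up to the exit from the box. After the exit, the coefficients of the linear equation (4) for $n_j$ converge to those of the limiting collinear orbit. The normalized functions $n_j$ therefore converge to a solution as in Proposition 7(c). So, for late members of the sequence, $n_j\ne0$ near each of the $N$ collisions of the limit. These orbits have no collision on $[0,t_*]$.

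By the same proposition, their labels in $(0,t_*)$ form the word
$$g=g_0\,j^a\,(kj)^{N-1}k$$
for some $a\ge0$. We pass to a subsequence on which the parity of $a$ is fixed.

*Periodicity.* Let $\Pi$ exchange bodies 1 and 2. The data (2) give $z(-t)=-\Pi z(t)$. At $t_*$ the bodies lie on a line through the origin, and all velocities are perpendicular to it. If $\Sigma$ is the reflection in this line, then $z(2t_*-t)=\Sigma z(t)$. Hence
$$z(t+2t_*)=-\Sigma\Pi z(t).$$
Since $(\Sigma\Pi)^2$ is the identity, the orbit is collisionless and has period $4t_*$ in the inertial frame.

*The family.* Let $\overleftarrow g$ denote the reversed word, and let a bar exchange the letters 1 and 2. The cyclic word over one period is
$$3\;g\;j\;\overleftarrow g\;\,3\;\bar g\;\bar j\;\overleftarrow{\bar g}.$$
It has two alternating blocks of length $4N-1$, one in the letters $\{1,3\}$ and one in $\{2,3\}$. Once $a$ is reduced modulo 2, the remaining letters are bounded in number independently of $N$.

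The two blocks use different pairs of letters, so only boundedly many further cancellations occur. The reduced word has length $8N+O(1)$, and it is the same along the sequence. For large $N$ it has exactly one long block in $\{1,3\}$, so it is not a proper power. In particular, $4t_*$ is the least period.

*The periods.* Rescale to $E=-1$, so that $r=h$. The time spent before $h$ reaches a small value $h_1$ is $O(h_1^{3/2})$, because $dt=2Br^{3/2}d\sigma$ and $h$ grows exponentially in the box. So $T^*$ converges to $4t_*|E|^{3/2}$ of the limiting ejection orbit. Proposition 7(b) gives statement 3.

Finally, the scale-invariant quantity $\min_t r|E|$ is positive on each orbit and tends to zero along the sequence. So a subsequence consists of pairwise different orbits. ∎

The theorem has three consequences for numerical searches.

- No finite database of families for the initial conditions (2) can be complete.
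- A database of orbits cannot be complete even for a single family $F_N$ and a fixed bound $T^*<\tau_N+1$. Members of one family with very close values of $T^*$ were also reported in [3].
- Along each sequence, $T=T^*|E|^{-3/2}\to\infty$ while $(v_x,v_y)$ approaches the curve $E=0$. This proves the existence of sequences of the kind suggested in [4].

## 8 Conclusions

For three equal masses and zero angular momentum, the symmetric collinear configuration with parallel velocities gives infinitely many primitive topological families of collisionless periodic orbits. Each family constructed here has infinitely many members with convergent scale-invariant periods. The limiting periods grow linearly with the word length, with asymptotic slope $\pi/4$ per syzygy of the reduced word.

The proof does not compute the angle $\varphi_0$, the threshold $N_0$ or the finite word $g_0$. It also does not decide whether every topological class occurs for equal masses at zero angular momentum.
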